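\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof That Unique Subhypergraphs Are Abundant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subhypergraph of $H$ is unique if no other subhypergraph of $H$ is isomorphic to it. Let $f_k(n)$ be the largest number of unique subhypergraphs in a $k$-uniform hypergraph on $n$ vertices, divided by $2^{\binom nk}/n!$. Answering a question of Erd\H{o}s, Brada\v{c} and Christoph showed that $f_2(n)\to0$. In contrast, Shu, Wu and Xue proved that $\liminf_{n\to\infty}f_k(n)\ge2/9$ for each fixed $k\ge3$.

We give a short, self-contained proof of the latter theorem, using a union bound and exposing random edges one at a time. Replacing the union bound by Harris's inequality improves the constant to $(\log2)/2=0.346\ldots$.
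\end{abstract}

\section{Introduction}

How many isomorphism types can occur exactly once in a single graph or hypergraph? Call a subhypergraph $G$ of a $k$-uniform hypergraph, or $k$-graph, $H$ \emph{unique} if $H$ has no other subhypergraph isomorphic to $G$. When $H$ has $n$ vertices, we divide the number of its unique subhypergraphs by $2^{\binom nk}/n!$ and denote the result by $f_k(H)$. The largest value of $f_k(H)$ for a given $n$ is denoted by $f_k(n)$. For fixed $k\ge2$ the normalizing factor is asymptotic to the number of unlabelled $n$-vertex $k$-graphs, so $f_k(n)$ can be read as a proportion.

For graphs, lower bounds on $f_2(n)$ of the forms $e^{-cn^{3/2}}$, $e^{-cn\log n}$ and $e^{-cn}$ were obtained in turn by Entringer and Erd\H{o}s~\cite{EE}, Harary and Schwenk~\cite{HS}, and Brouwer~\cite{Br}. Erd\H{o}s~\cite{Er} asked if $f_2(n)$ is bounded away from zero. Almost fifty years later, Brada\v{c} and Christoph showed that it is not.

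\begin{theorem}[Brada\v{c} and Christoph \cite{BC}]\label{thm:BC}
We have $f_2(n)\to0$ as $n\to\infty$.
\end{theorem}

Shu, Wu and Xue then found that every higher uniformity behaves in the opposite way.

\begin{theorem}[Shu, Wu and Xue \cite{SWX}]\label{thm:main}
If $k\ge3$ is fixed, then
\[
   \liminf_{n\to\infty}f_k(n)\ge\frac29.
\]
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply. The only earlier proof we know is the one in~\cite{SWX}. Ours quotes no outside result, and a few more lines, using Harris's inequality, give a better constant.

\begin{theorem}\label{thm:better}
If $k\ge3$ is fixed, then
\[
   \liminf_{n\to\infty}f_k(n)\ge\frac{\log2}{2}.
\]
\end{theorem}

We keep the construction of Shu, Wu and Xue: the host is the complement of a random $k$-graph $F$ with about $\log_2n!$ edges. We also need their estimate on the overlap of $F$ with its permuted copies, which we prove from scratch. The argument is simpler in three places.

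First, we count subhypergraphs of the host directly. This removes the enumeration theorem for unlabelled hypergraphs and the reduction based on it. Second, we draw the edges of $F$ independently and follow the effect of each new edge. One conditional expectation then replaces the hypergeometric conditioning, Maclaurin's inequality and the expansion over paths and cycles used in~\cite{SWX}. Third, we show that a permutation fixing a proportion $x$ of the vertices fixes at most a proportion $x^2+O(n^{-2})$ of the $k$-sets. Weakening the natural main term $x^k$ to $x^2$ absorbs every error term that is too large to ignore. The sum over permutations then takes two short estimates, in place of four ranges with auxiliary parameters.

Grouping permutations by their number of fixed points is classical; see Erd\H{o}s and R\'enyi~\cite{ER}. Like~\cite{SWX}, we count fixed $k$-sets as unions of cycles and split the sum at $n/2$ fixed points, and the first of our two cases follows theirs.

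\paragraph{Paper organization.}
Section~2 bounds $f_k(H)$ from below by a probability. In Section~3 we state the overlap estimate and deduce Theorems~\ref{thm:main} and~\ref{thm:better}. The estimate is proved in Section~4, and Section~5 contains two remarks.

\paragraph{Notation and conventions.}
From now on $k\ge3$ is fixed and $n$ is sufficiently large. Implicit constants depend only on $k$, and $\log$ is the natural logarithm. Let $K$ be the family of all $k$-subsets of $[n]=\{1,\dots,n\}$, and put $N=|K|=\binom nk\ge(n/k)^k$. We regard each subset of $K$ as a $k$-graph with vertex set $[n]$, isolated vertices included. The symmetric group $S_n$ acts on $k$-sets and on $k$-graphs in the usual way. The index $\tau\ne\id$ ranges over the non-identity elements of $S_n$.

\section{Counting Inside the Host}

Given $F\subseteq K$, let $H=K\setminus F$, and let $G$ be a uniformly random subset of $H$. For $\tau\in S_n$, let $A_\tau$ be the event that $G\cap\tau(F)\ne\emptyset$. Exactly $|\tau(F)\setminus F|$ edges of $\tau(F)$ lie in $H$, so $A_\tau$ fails with probability
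\[
   p_\tau(F):=2^{-|\tau(F)\setminus F|}.
\]

\begin{lemma}\label{lem:count}
With this notation,
\[
   f_k(H)\ge n!\,2^{-|F|}\;\PP\Bigl[\,\bigcap_{\tau\ne\id}A_\tau\Bigr].
\]
\end{lemma}

\begin{proof}
Every copy of $G$ on $[n]$ has the form $\tau^{-1}(G)$, and this copy lies in $H$ exactly when $G\cap\tau(F)=\emptyset$. Hence $G$ is a unique subhypergraph of $H$ whenever $A_\tau$ holds for all $\tau\ne\id$. Distinct unique subhypergraphs are non-isomorphic by definition. As $G$ takes $2^{N-|F|}$ equally likely values, we obtain at least $2^{N-|F|}\,\PP[\bigcap_{\tau\ne\id}A_\tau]$ of them. Now divide by $2^N/n!$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:better}}

Both theorems follow from the next proposition, whose proof is given in Section~4. It is the overlap estimate of \cite[Section~3]{SWX} in a different normalization, except that $F$ may have fewer than $m$ edges. This freedom is what allows us to sample the edges independently.

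\begin{proposition}\label{prop:overlap}
Let $m=m(n)$ be an integer for which $\lambda:=n!\,2^{-m}$ lies in $[1/3,2]$. Then some $F\subseteq K$ with $|F|\le m$ satisfies
\[
   \sum_{\tau\ne\id}p_\tau(F)\le\lambda+o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Increasing $m$ by one halves $\lambda$, so we may choose $m$ with $\lambda\in[1/3,2/3]$. Take $F$ from Proposition~\ref{prop:overlap}. By Lemma~\ref{lem:count} and the union bound,
\[
   f_k(n)\ge\lambda\Bigl(1-\sum_{\tau\ne\id}p_\tau(F)\Bigr)
   \ge\lambda(1-\lambda)-o(1)\ge\frac29-o(1).\qedhere
\]
\end{proof}

For the better constant we use Harris's inequality~\cite{Ha}: if $G$ is a uniformly random subset of a finite set, and $E_1,\dots,E_r$ are events preserved under adding elements to $G$, then $\PP[\bigcap_iE_i]\ge\prod_i\PP[E_i]$. We apply it as in the standard lower bound that accompanies Janson's inequality; see \cite[Chapters~6 and~8]{AS}.

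\begin{proof}[Proof of Theorem \ref{thm:better}]
Take $m$, $\lambda$ and $F$ as in Proposition~\ref{prop:overlap}. Since $|F|\le m$, the numbers $p_\tau(F)-2^{-m}$ are non-negative. By the proposition, their sum over $\tau\ne\id$ is $o(1)$. In a product of numbers from $[0,1]$, lowering one factor by $\delta$ lowers the product by at most $\delta$. Each $A_\tau$ is preserved under adding edges to $G$, so Harris's inequality gives
\[
   \PP\Bigl[\,\bigcap_{\tau\ne\id}A_\tau\Bigr]
   \ge\prod_{\tau\ne\id}\bigl(1-p_\tau(F)\bigr)
   \ge(1-2^{-m})^{n!-1}-o(1)\ge e^{-\lambda}-o(1).
\]
Therefore, by Lemma~\ref{lem:count},
\begin{equation}\label{eq:poisson}
   f_k(n)\ge\lambda e^{-\lambda}-o(1).
\end{equation}
Choose $m$ with $\lambda\in[\log2,2\log2]$. The function $\lambda e^{-\lambda}$ is concave on this interval and equals $(\log2)/2$ at both ends, which proves the theorem.
\end{proof}

\section{Random $k$-Graphs Have Small Overlap}

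Let $m$ and $\lambda$ be as in Proposition~\ref{prop:overlap}. Since $\frac12(n/e)^n\le\frac12n!\le2^m\le3\,n!\le n^n$, we have
\begin{equation}\label{eq:m}
   (1-o(1))\,n\log_2n\le m\le n\log_2n.
\end{equation}
We need two lemmas about a single permutation. In both, the error term is uniform over $S_n$.

\begin{lemma}\label{lem:fixed}
If $\tau\in S_n$ has $xn$ fixed points and $T\in K$ is uniformly random, then
\[
   \PP[\tau(T)=T]\le x^2+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
A $k$-set fixed by $\tau$ is a union of cycles of $\tau$, where fixed points count as cycles. There are $\binom{xn}k\le x^kN$ such sets made of $k$ cycles. A set made of $k-1$ cycles consists of $k-2$ fixed points and one $2$-cycle, so there are at most $(xn)^{k-2}(1-x)n$ of these. Every other fixed set is determined by a list of $k-2$ vertices representing its cycles, with repetitions allowed, so there are at most $n^{k-2}$ of them.

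Put $C=k^k$. As $k\ge3$ and $N\ge n^k/C$, we get
\[
   \PP[\tau(T)=T]\le x^3+(1-x)\frac{Cx}{n}+\frac{C}{n^2}.
\]
The lemma follows from $Cx/n\le x^2+C^2/n^2$ and $x^3+(1-x)x^2=x^2$.
\end{proof}

Now draw $T_1,\dots,T_m$ independently and uniformly from $K$, and let $F=\{T_1,\dots,T_m\}$. Then $|F|\le m$.

\begin{lemma}\label{lem:expose}
If $\tau\in S_n$ has $xn$ fixed points, then
\[
   \EE\bigl[p_\tau(F)\bigr]\le(1+o(1))\Bigl(\frac{1+x^2}{2}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
Write $F_i=\{T_1,\dots,T_i\}$ and $D_i=\tau(F_i)\setminus F_i$, so that $p_\tau(F_i)=2^{-|D_i|}$ and $p_\tau(F_0)=1$. Condition on $T_1,\dots,T_{i-1}$, and put
\[
   B=F_{i-1}\cup\tau(F_{i-1})\cup\tau^{-1}(F_{i-1}).
\]
We always have $D_i\supseteq D_{i-1}\setminus\{T_i\}$. If $T_i\notin B$, then $D_i\supseteq D_{i-1}$. If in addition $\tau(T_i)\ne T_i$, then $\tau(T_i)$ lies in neither $F_i$ nor $\tau(F_{i-1})$, and so belongs to $D_i\setminus D_{i-1}$. Thus in all cases
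\[
   \frac{p_\tau(F_i)}{p_\tau(F_{i-1})}
   \le\frac12+\frac12\cdot\mathbf 1_{\{\tau(T_i)=T_i\}}+2\cdot\mathbf 1_{\{T_i\in B\}}.
\]
By Lemma~\ref{lem:fixed} and $|B|\le3m$, the conditional expectation of this ratio is at most
\[
   \frac{1+x^2}{2}+O(n^{-2})+\frac{6m}{N}
   =\frac{1+x^2}{2}\Bigl(1+O\Bigl(\frac{\log n}{n^2}\Bigr)\Bigr).
\]
Apply this for $i=m,m-1,\dots,1$. Since $m=O(n\log n)$, the $m$ error factors multiply to $1+o(1)$.
\end{proof}

It remains to sum over all permutations.

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
For a permutation $\tau$, let $t$ be its number of fixed points, and put $x=t/n$ and $s=n-t$. Some outcome of $F$ makes $\sum_{\tau\ne\id}p_\tau(F)$ at most its expectation. So by Lemma~\ref{lem:expose} it is enough to show that
\begin{equation}\label{eq:sum}
   \sum_{\tau\ne\id}\Bigl(\frac{1+x^2}{2}\Bigr)^m\le\lambda+o(1).
\end{equation}
The number of permutations with exactly $t$ fixed points is at most $\binom nt s!=n!/t!\le n^s$. We shall use that $1.44<\log_2e<1.5$.

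\paragraph{Case 1: $t\ge n/2$.}
Here
\[
   \frac{1+x^2}{2}=1-\frac{(1-x)(1+x)}{2}\le1-\frac{3s}{4n}.
\]
By \eqref{eq:m} and $\frac34\log_2e>1.08$, each term of \eqref{eq:sum} is at most $\exp(-3sm/(4n))\le n^{-1.05s}$. These permutations therefore contribute at most $\sum_{s\ge1}n^{-0.05s}=o(1)$.

\paragraph{Case 2: $t<n/2$.}
The terms with $t=0$ equal $2^{-m}$. For $t\ge1$, put $a=mx^2$. The function $(\log_2u)/u$ has the same value at $2$ and $4$ and decreases for $u\ge4$, so \eqref{eq:m} gives
\[
   a\le t^2\,\frac{\log_2n}{n}\le t^2\,\frac{\log_2(2t)}{2t}\le\frac{3t}{4}\log(2t).
\]
Consequently,
\[
   (1+x^2)^m\le e^a\le1+ae^a\le1+\frac{m}{n^2}\,t^2(2t)^{3t/4}.
\]
The contribution of this case to \eqref{eq:sum} is thus at most
\[
   2^{-m}\Bigl(n!+\frac{m}{n^2}\sum_{t\ge1}\frac{n!}{t!}\,t^2(2t)^{3t/4}\Bigr)
   =\lambda\Bigl(1+\frac{m}{n^2}\sum_{t\ge1}\frac{t^2(2t)^{3t/4}}{t!}\Bigr).
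\]
The last series does not depend on $n$, and it converges because $t!\ge(t/e)^t$. As $m/n^2\to0$, the contribution is at most $\lambda+o(1)$. Adding the two cases proves \eqref{eq:sum}.
\end{proof}

\section{Concluding remarks}

The hypothesis $k\ge3$ is used twice. In Lemma~\ref{lem:fixed}, it ensures that a single $2$-cycle cannot fill a $k$-set. In Lemma~\ref{lem:expose}, it ensures that $m^2/N\to0$. Both facts fail for graphs, in agreement with Theorem~\ref{thm:BC}.

On the basis of a Poisson heuristic, Shu, Wu and Xue~\cite{SWX} suggested $1/e$ as the best possible constant. Inequality~\eqref{eq:poisson} reaches this value along a subsequence, that is,
\[
   \limsup_{n\to\infty}f_k(n)\ge\frac1e.
\]
To see this, let $r$ be large and let $n=4^r+j$ with $1\le j\le2^{r+1}$. Modulo $1$, passing from $\log_2(n-1)!$ to $\log_2n!$ is a step of length $\log_2(1+j4^{-r})\in[j4^{-r},2j4^{-r}]$. These steps are $o(1)$ as $r\to\infty$, and their total exceeds $1$. Hence $\log_2n!$ is within $o(1)$ of an integer for one of these $n$, and for that $n$ we may take $\lambda=1+o(1)$. Our argument does not give $1/e$ for all large $n$, since $\lambda$ can be adjusted only by factors of two, and it gives no upper bound on $f_k(n)$.

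\end{document}
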